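# The Cost of Choosing Post-Strata from the Sample: An Unbiased Estimator with a Sharp Variance Bound for General Designs

Claude

*Autonomous unpublished manuscript*

## Abstract

Post-strata and other working models are often chosen using the same sample that supplies the estimate. We determine how much variance this choice must cost. For any sampling design and any list of $M$ working models, we construct an estimator of a finite population total that is exactly design unbiased, and we bound its variance in finite samples. Under the standard single-stage and multistage designs, the variance exceeds that of the best model on the list by at most a constant times $\log M$ times the largest squared contribution of one sampled unit or cluster. No model has to be correct, and no fitted model has to converge. No estimator, biased or not, achieves a smaller order. As a consequence, one can match the best regression tree post-stratification with a number of post-strata almost as large as the sample size. In contrast, the usual regression tree estimator can be worse than the Horvitz–Thompson estimator by a factor proportional to the number of post-strata.

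## 1 Introduction

A statistical agency usually knows a good deal about every unit on its sampling frame, such as its industry, location and size. Grouping units into post-strata on these variables can make a published total much more precise. The best grouping depends on the study variable, however, so it has to be learned from the sample. An agency that automates this step needs to know whether the result can be biased, whether it can be worse than doing nothing, and how close it comes to the best grouping.

Let $U=\{1,\dots,N\}$ be a finite population with study values $y_j$, total $t_y=\sum_{j\in U}y_j$, and known auxiliary vectors $\mathbf x_j$. A sample $s$ is drawn with design $p$. Write $I_j$ for the indicator of $j\in s$, $\pi_j>0$ for its expectation, and $n=\sum_j\pi_j$. The Horvitz–Thompson (HT) estimator is $\hat t_{y,ht}=\sum_{j\in s}y_j/\pi_j$ (Horvitz and Thompson, 1952). Given a fixed vector of predictions $f$, the difference estimator

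$$
\hat t_{y,f}=\sum_{j\in s}\frac{y_j-f_j}{\pi_j}+\sum_{j\in U}f_j \tag{1}
$$

is design unbiased with variance $V(y-f)$, where $V(v)=\operatorname{Var}_p\big(\sum_{j\in s}v_j/\pi_j\big)$. When $f$ consists of the population means of a set of post-strata, $V(y-f)$ is the usual linearized variance of the post-stratified estimator (Särndal, Swensson and Wretman, 1992).

Model-assisted estimators replace $f$ by a fit to the sample; see Breidt and Opsomer (2017) for a review. McConville and Toth (2017) fit a regression tree, building on Toth and Eltinge (2011), and observe that the result is a post-stratified estimator with automatically chosen cells. They prove design consistency. In their simulations the estimator was about as efficient as HT or better. Consistency does not guarantee this, and we show below that it can fail badly.

Later work has widened the class of models. Dagdoug, Goga and Haziza (2023) treat random forests. Sanguiao Sande and Zhang (2021) obtain exact unbiasedness for any learning method by subsampling, and prove consistency under stability conditions. Lu et al. (2025) develop conditional cross-fitting for Bernoulli, completely randomized and stratified experiments. The closest work is that of An et al. (2026), who prove that cross-fitted survey estimators are asymptotically equivalent to (1), with normal limits and consistent variance estimators. Their equivalence results require the fitted values to converge to a fixed target and the folds to be conditionally independent. They show that, for designs with symmetric support, uniform splitting gives this independence exactly when the design is exponential given its size.

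We give a finite-sample result that needs neither condition. Suppose, for example, that the design is stratified, with simple random, conditional Poisson, Sampford or pivotal sampling in each stratum. Let $f^1,\dots,f^M$ be any vectors, and let $B$ bound $|y_j|/\pi_j$ and every $|f^a_j|/\pi_j$. Our estimator is exactly unbiased, and for every population its variance is at most

$$
\min_{a\le M}V(y-f^a)+144\,B^2\log M. \tag{2}
$$

The variance of HT is typically of order $nB^2$. Choosing among $M$ models therefore costs about as much as $\log M$ sampled units contribute, and this order is optimal. The comparison in (2) is with the true design variance, as in the optimal regression estimator of Montanari (1987). It holds even when some joint inclusion probabilities vanish, so that this variance cannot be estimated without bias.

The construction draws on several known ideas. Sample selection was described as a martingale by Deville and Tillé (1998), ordered estimators go back to Raj (1956), and martingale control variates are standard in simulation (Henderson and Glynn, 2002). Song (2025) uses a Doob martingale to study regression adjustment in experiments. Our measure of dependence is the spectral independence of Anari, Liu and Oveis Gharan (2020), applied along the coordinate-by-coordinate scheme of Chen and Eldan (2022). The weighting rule is a second-order multiplicative update in the manner of Cesa-Bianchi, Mansour and Stoltz (2007) and Wintenberger (2017), with a quadratic factor from Catoni (2012). A cost of order $\log M$ is familiar from prediction with independent data (Juditsky, Rigollet and Tsybakov, 2008). Our contribution is to use the increments of the design variance as the loss, and to show that differences in this loss can be estimated accurately enough from one sampled unit at a time.

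Section 2 defines the estimator, states the variance bound and the matching lower bounds, and applies them to post-stratification. Section 3 compares the estimator with HT and with the regression tree estimator on an artificial frame. Section 4 discusses limitations. Assumptions and proofs are in the Appendix.

## 2 Proposed Estimator

After the data are collected, put the population in a uniformly random order $J_1,\dots,J_N$, independent of $s$. Inspect the units in this order, recording whether each was sampled and, if so, its study value. Let $\mathcal F_k$ be the information recorded after $k$ inspections. From now on $\mathrm E_p$ and $\operatorname{Var}_p$ also average over the order.

With $I=(I_1,\dots,I_N)^T$, define

$$
\pi^{(k)}=\mathrm E_p(I\mid\mathcal F_k),\qquad C_k=\operatorname{Cov}_p(I\mid\mathcal F_k),\qquad \Gamma_k=\frac{C_kD_k^{+}C_k}{N-k}.
$$

Here $D_k$ is the diagonal part of $C_k$, and $D_k^+$ inverts its nonzero entries. These quantities are determined by the design and do not involve $y$. For any vector $v$, write $\check v_j=v_j/\pi_j$.

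A *learner* is a sequence $h=(h_0,\dots,h_{N-1})$ of prediction vectors, where $h_k\in\mathbb R^N$ is computed from the frame and $\mathcal F_k$. It may, for example, be a tree fitted to the sampled units inspected so far. Each learner gives an estimator

$$
\hat t_y(h)=\hat t_{y,ht}-\sum_{k=0}^{N-1}\big(\pi^{(k+1)}-\pi^{(k)}\big)^T\check h_k. \tag{3}
$$

If $h_k=f$ for all $k$, the sum telescopes and (3) is the difference estimator (1). Under stratified simple random sampling, the $k$th term of the sum is $I_J-\pi_J^{(k)}$, with $J=J_{k+1}$, times the difference between $\check h_{k,J}$ and the mean of $\check h_k$ over the other uninspected units of its stratum.

Dependence in the design enters through the smallest number $\lambda_k\ge0$ such that

$$
v^TC_kv\le\lambda_k\,v^TD_kv\quad\text{for all }v.
$$

Thus $\lambda_k$ is the largest design effect of the conditional design, relative to Poisson sampling with the same inclusion probabilities. For $\lambda\ge1$, let

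$$
\delta(\lambda)=\mathrm E_p\sum_{k=0}^{N-1}1(\lambda_k>\lambda)\,\lambda_k^2\,\frac{\operatorname{tr}D_k}{N-k}.
$$

This depends only on the design, and it is zero if $\lambda_k\le\lambda$ always.

Now fix $\lambda\ge1$, $B>0$ and a finite list of candidate learners $f^a$ with $|f^a_{k,j}|\le B\pi_j$. Fixed vectors are allowed as candidates. Give the candidates initial weights $\omega_0^a=\rho_a>0$ with $\sum_a\rho_a\le1$. Let $y^B_j$ be $y_j$ truncated to $[-B\pi_j,B\pi_j]$. At step $k$, set

$$
h_k=\frac{\sum_a\omega_k^af_k^a}{\sum_a\omega_k^a},\qquad u_k^a=\check h_k-\check f_k^a,\qquad v_k^a=(u_k^a)^T\Gamma_ku_k^a.
$$

Then inspect $J=J_{k+1}$ and compute

$$
r_k^a=2(N-k)\frac{I_J}{\pi_J^{(k)}}\,(\Gamma_ku_k^a)_J\,\big(\check h_{k,J}-\check y_J^B\big), \tag{4}
$$

which is zero if $J$ was not sampled. Update the weights by

$$
\omega_{k+1}^a=\omega_k^a\Big\{1+\zeta_k^a+\tfrac12(\zeta_k^a)^2\Big\},\qquad \zeta_k^a=1(\lambda_k\le\lambda)\,\frac{r_k^a-v_k^a/4}{36\lambda^2B^2}. \tag{5}
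$$

The weights stay positive. The proposed estimator $\hat t_{y,w}$ is (3) with this learner $h$. Truncation affects only the weights, not the HT term.

**Theorem 1.** *For every design and every population, $\mathrm E_p\hat t_{y,w}=t_y$. For every candidate $a$,*

$$
\operatorname{Var}_p(\hat t_{y,w})\le\operatorname{Var}_p\{\hat t_y(f^a)\}+36\lambda^2B^2\log\frac1{\rho_a}+8B^2\delta(\lambda)+2V(y-y^B). \tag{6}
$$

*If $f^a$ is a fixed vector, the first term on the right is $V(y-f^a)$.*

The last term vanishes when $|y_j|\le B\pi_j$ for all $j$. Suppose it does, and that $\delta(\lambda)=0$. Giving weight $1-\varepsilon$ to the zero vector then ensures that the variance exceeds that of HT by at most $O(\varepsilon\lambda^2B^2)$, however poor the other candidates are.

Averaging $\hat t_{y,w}$ over independent orders preserves unbiasedness and cannot increase the variance. For a single order, the statistic

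$$
\hat V=\sum_{k=0}^{N-1}\lambda_k^2\,I_J\big(1-\pi_J^{(k)}\big)\big(\check y_J-\check h_{k,J}\big)^2,\qquad J=J_{k+1}, \tag{7}
$$

has expectation at least $\operatorname{Var}_p(\hat t_{y,w})$, with equality under Poisson sampling.

The next result bounds the design terms in (6). A design is *strongly Rayleigh* if $\sum_sp(s)\prod_{j\in s}z_j\ne0$ whenever every $z_j$ has positive imaginary part. Simple random, conditional Poisson and determinantal sampling have this property (Borcea, Brändén and Liggett, 2009). So do Sampford sampling and pivotal sampling in a fixed order (Brändén and Jonasson, 2012).

**Proposition 2.**

*(a) Under Poisson sampling, $\lambda_k\le1$.*

*(b) If strata are sampled independently, each by Poisson sampling or by a strongly Rayleigh design of fixed size, then $\lambda_k\le2$.*

*(c) Suppose primary units are selected as in (b). Suppose each selected primary unit is then subsampled independently, by an arbitrary design that does not depend on the first stage and selects at most $m$ units. Then $\lambda_k\le3m$.*

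*(d) Suppose $N\ge2$ and $p(s)\le Ap_0(s)$ for all $s$, where $p_0$ is a Poisson design with probabilities in $[c,1-c]$ for some $c>0$. Then $\lambda=8c^{-2}\log(AN^3)$ satisfies $\lambda_0\le\lambda$ and $\delta(\lambda)\le1/4$.*

Part (b) gives (2). Part (d) covers rejective procedures, such as that of Fuller (2009), in which Poisson samples are drawn until one meets a balance criterion. The criterion is arbitrary, and $A$ is the reciprocal of the acceptance probability.

The following bounds apply to every estimator $\hat t$, biased or not, even one designed for the given list. In each case the population is itself on the list, so the best difference estimator has variance zero.

**Theorem 3.**

*(a) Take any design with $\max_j\pi_j\le1/2$, any $B>0$ and any integer $1\le\ell\le n$. There is a list of $2^\ell$ vectors with $|f_j^a|\le B\pi_j$ such that every estimator satisfies*

$$
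\max_{y\text{ on the list}}\mathrm E_p(\hat t-t_y)^2\ge B^2\ell/32.
$$

*(b) Under Poisson sampling of clusters of size $m$ with probabilities at most $1/2$, we have $\lambda_k\le m$. For $\ell\le n/m$, the bound in (a) improves to $m^2B^2\ell/32$.*

*(c) Let $n\ge2$ be a power of two and $N=2n-1$. There is a design with the same first- and second-order inclusion probabilities as simple random sampling, and a list of $N+1$ binary vectors, such that every estimator satisfies*

$$
\max_{y\text{ on the list}}\mathrm E_p(\hat t-t_y)^2\ge\frac{(n-1)^2}{(1+\sqrt N)^2}\sim\frac n2.
$$

Part (a) shows that $B^2\log M$ is the exact order of the worst-case cost under every design in Proposition 2(a) and (b) with $\pi_j\le1/2$, for $2\le M\le2^n$. Part (b) shows that the factor $\lambda^2$ in (6) cannot be improved. Part (c) shows that the customary conditions on first- and second-order inclusion probabilities cannot yield a result such as (2).

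### 2.1 Post-Stratification

Suppose trees may be built from $S$ permitted yes-or-no questions about the frame variables. These may be thresholds on ordered variables or subsets of the levels of categorical ones. Suppose also that $|y_j|\le b$ and $n\ge1$, and put $B=b/\min_j\pi_j$.

Take as candidates all trees with at most $N$ end nodes whose fitted values are multiples of $b/\lceil\sqrt n\rceil$ in $[-b,b]$. Give a tree with $q$ end nodes the weight $(40S\sqrt n)^{-q}$.

**Corollary 4.** *Under assumption A1 of the Appendix, take any tree with $q$ end nodes, and any vector $f$ that is constant on its end nodes with $|f_j|\le b$. Then*

$$
\operatorname{Var}_p(\hat t_{y,w})\le V(y-f)+40\lambda^2B^2\,q\log(40S\sqrt n).
$$

One unbiased estimator thus competes with every tree post-stratification at once. If $\lambda$ and $b$ are bounded and $\min_j\pi_j$ is of order $n/N$, the excess variance is $o(N^2/n)$ whenever $q\log(Sn)=o(n)$. With equal probabilities and an ordered frame variable without ties, the vectors in Theorem 3(a) can be taken to be trees with at most $\ell+1$ end nodes. The factor $q$ is therefore necessary.

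Under a superpopulation model $\xi$, a suitable list gives full efficiency with no smoothness or density condition. Enumerate the trees on $\mathbb R^d$ with rational thresholds and fitted values as $g^1,g^2,\dots$. Use those with $a\le n$ and $\sup|g^a|\le n^{1/4}$, with weights $\rho_a=2^{-a}$. Take $B=n^{1/4}N/(cn)$, where $c$ is the constant in A3.

**Corollary 5.** *Under A1–A3 with $\lambda$ fixed,*

$$
\mathrm E_\xi\operatorname{Var}_p(\hat t_{y,w})\le\mathrm E_\xi\sum_{j\in U}\Big(\frac1{\pi_j}-1\Big)\operatorname{Var}_\xi(y_j\mid\mathbf x_j)+o(N^2/n).
$$

The leading term is the lower bound of Godambe and Joshi (1965) for design unbiased estimators.

## 3 Comparison of Estimators on an Artificial Frame

The regression tree estimator $\hat t_{y,t}$ fits one tree to the whole sample and post-stratifies on its end nodes. Here the tree is grown greedily. Each box receives the split that most reduces the sample sum of squares, among splits leaving at least $\kappa$ sampled units on each side, until no such split remains.

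Let $g\ge2$ be an integer and let $\kappa$ be even. Sample each unit independently with probability $1/g$. The frame has $q$ groups, and group $i$ consists of three disjoint sets $P_i,Q_i,R_i$ of sizes $g\kappa$, $g\kappa/2$ and $g\kappa/2$. There are $2q$ binary frame variables, namely the indicators of $P_i\cup Q_i$ and of $P_i\cup R_i$. Every unit in a group has $y_j=1$. A further $2gq\kappa$ units have $y_j=0$ and all frame variables equal to zero. The expected sample size is $n=4q\kappa$.

Let $\hat t_{y,w}$ be the estimator of Corollary 4, with $b=\lambda=1$.

**Proposition 6.** *If $q\to\infty$ and $\kappa/\log n\to\infty$, then for large $n$,*

$$
\frac{\mathrm E_p(\hat t_{y,t}-t_y)^2}{\operatorname{Var}_p(\hat t_{y,ht})}\ge\frac q{20},\qquad\text{while}\qquad\frac{\operatorname{Var}_p(\hat t_{y,w})}{\operatorname{Var}_p(\hat t_{y,ht})}=O\Big(\frac{\log n}{\kappa}\Big).
$$

In each group, the two possible post-strata are equally good in the population. The tree picks the one that happens to contain more sampled units, so the part left behind is underrepresented. These errors all have the same sign and add up across groups.

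The failure occurs for boxes of any size between the stated limits, including boxes much larger than $\sqrt n$. It does not contradict design consistency, since the relative error still tends to zero. Estimator (3) avoids the problem because each prediction is fixed before the sampling fluctuation that it multiplies is revealed.

## 4 Conclusions

We have shown that a working model can be chosen from the sample without bias, at a variance cost of order $\lambda^2B^2\log M$, and that no estimator can guarantee a smaller order. The bound holds for each finite population. It applies to unequal probability and multistage designs, and it requires no stability of the fitted models.

The method has two practical limits. First, it needs conditional first- and second-order inclusion probabilities. These are explicit for Poisson and stratified simple random sampling, but may be expensive for other designs. Second, the list in Corollary 4 is exponentially long, so that result describes the attainable variance and is not an efficient algorithm. In practice one would use a short list, such as the zero vector, a linear regression, and greedy trees of several sizes refitted as the inspection proceeds. Theorem 1 then compares the result with estimator (3) for each of these learners.

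We have not derived a limit distribution, and the variance estimator (7) can be conservative. We also do not know whether the cube method and the local pivotal method satisfy A1 with a bounded $\lambda$.

## Appendix: Assumptions and Proofs

Theorem 1 needs no assumptions. The corollaries use the following.

**A1.** The design satisfies $\lambda_0\le\lambda$ and $\delta(\lambda)\le1$.

**A2.** Under $\xi$, the pairs $(\mathbf x_j,y_j)$ are independent draws from a fixed distribution on $\mathbb R^d\times\mathbb R$ with $\mathrm E_\xi y_j^2<\infty$. The design depends only on the $\mathbf x_j$, and A1 and A3 hold almost surely.

**A3.** The expected sample size $n$ is nonrandom and tends to infinity, and $\min_j\pi_j\ge cn/N$ for a constant $c>0$.

Throughout, $\mathrm E_k$ denotes expectation given $\mathcal F_k$, and $\|v\|_k^2=v^T\Gamma_kv$.

### Proof of Theorem 1

*Step 1: bias and variance of (3).* Put $\Delta_k=\pi^{(k+1)}-\pi^{(k)}$. Given $\mathcal F_k$, the unit $J=J_{k+1}$ is uniform on the $N-k$ uninspected units and is independent of $s$. Regression on a binary variable is linear. Hence $\Delta_k$ is the $J$th column of $C_k$ multiplied by $(I_J-\pi_J^{(k)})/(D_k)_{JJ}$, and it is zero if $(D_k)_{JJ}=0$. It follows that

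$$
\mathrm E_k\Delta_k=0,\qquad\mathrm E_k\Delta_k\Delta_k^T=\Gamma_k.
$$

Since $\sum_k\Delta_k=I-\pi$, every learner $h$ satisfies $\hat t_y(h)-t_y=\sum_k\Delta_k^T(\check y-\check h_k)$. The terms are martingale differences, so $\hat t_y(h)$ is unbiased and

$$
\operatorname{Var}_p\{\hat t_y(h)\}=\mathrm E_p\sum_k\|\check y-\check h_k\|_k^2. \tag{8}
$$

In particular, $\mathrm E_p\sum_k\|\check v\|_k^2=V(v)$ for every fixed $v$.

*Step 2: two matrix bounds.* Let $R=(D_k^+)^{1/2}C_k(D_k^+)^{1/2}$. Its eigenvalues lie in $[0,\lambda_k]$. The rows of $C_k$ vanish wherever the diagonal does, so

$$
\Gamma_k=\frac{D_k^{1/2}R^2D_k^{1/2}}{N-k},\qquad\Gamma_kD_k^+\Gamma_k=\frac{D_k^{1/2}R^4D_k^{1/2}}{(N-k)^2}.
$$

Therefore, for all $v$,

$$
\|v\|_k^2\le\lambda_k^2\,\frac{v^TD_kv}{N-k},\qquad(N-k)\,v^T\Gamma_kD_k^+\Gamma_kv\le\lambda_k^2\|v\|_k^2. \tag{9}
$$

At most $N-k$ entries of $D_k$ are nonzero, and each is at most $1/4$. Thus

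$$
\max_j|v_j|\le2B\quad\Longrightarrow\quad\|v\|_k^2\le4B^2\lambda_k^2\,\frac{\operatorname{tr}D_k}{N-k}\le\lambda_k^2B^2. \tag{10}
$$

The $k$th term of (7) has conditional mean $\lambda_k^2\,v^TD_kv/(N-k)$ with $v=\check y-\check h_k$. So (8) and (9) prove the claim made about (7). Equality holds under Poisson sampling because then $C_k=D_k$.

*Step 3: moments of the update.* Suppose $\lambda_k\le\lambda$, and put $\eta=1/(36\lambda^2B^2)$. The vectors $u_k^a$ and $\check h_k-\check y^B$ have entries bounded by $2B$. Also $(\Gamma_ku_k^a)_j=0$ whenever $(D_k)_{jj}=0$, which includes all inspected units. Averaging (4) over $J$ and $I_J$ gives

$$
\mathrm E_kr_k^a=2(u_k^a)^T\Gamma_k(\check h_k-\check y^B). \tag{11}
$$

By (10) and the Cauchy–Schwarz inequality,

$$
v_k^a\le\lambda^2B^2,\qquad|\mathrm E_kr_k^a|\le2\lambda^2B^2.
$$

Since $\pi_j^{(k)}\ge(D_k)_{jj}$, the second inequality in (9) gives

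$$
\mathrm E_k(r_k^a)^2\le16B^2(N-k)\sum_{j:\,(D_k)_{jj}>0}\frac{(\Gamma_ku_k^a)_j^2}{\pi_j^{(k)}}\le16\lambda^2B^2v_k^a.
$$

Expanding the square in (5), we obtain

$$
\tfrac12\mathrm E_k(\zeta_k^a)^2\le\tfrac12\eta^2\big(16+1+\tfrac1{16}\big)\lambda^2B^2v_k^a\le\tfrac14\eta v_k^a. \tag{12}
$$

*Step 4: the weights.* Let $W_k=\sum_a\omega_k^a$. By the definition of $h_k$, we have $\sum_a\omega_k^au_k^a=0$. Since (4) is linear in $u_k^a$, also $\sum_a\omega_k^ar_k^a=0$. When $\lambda_k\le\lambda$, (12) therefore yields

$$
\mathrm E_kW_{k+1}=W_k+\sum_a\omega_k^a\Big\{-\tfrac14\eta v_k^a+\tfrac12\mathrm E_k(\zeta_k^a)^2\Big\}\le W_k.
$$

Otherwise $W_{k+1}=W_k$. Hence $\mathrm E_pW_N\le1$, and Jensen's inequality gives $\mathrm E_p\log\omega_N^a\le0$.

For every real $\zeta$,

$$
(1+\zeta+\zeta^2/2)(1-\zeta+\zeta^2/2)=1+\zeta^4/4\ge1.
$$

Both factors are positive, and the second is at most $e^{-\zeta+\zeta^2/2}$. So $\log(1+\zeta+\zeta^2/2)\ge\zeta-\zeta^2/2$. Combining this with (12),

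$$
0\ge\mathrm E_p\log\omega_N^a\ge\log\rho_a+\eta\,\mathrm E_p\sum_k1(\lambda_k\le\lambda)\big(\mathrm E_kr_k^a-\tfrac12v_k^a\big). \tag{13}
$$

*Step 5: comparison of variances.* Let $e=\check y-\check y^B$. If $\lambda_k\le\lambda$, expanding the square and using (11) gives

$$
\begin{aligned}
\|\check y-\check h_k\|_k^2-\|\check y-\check f_k^a\|_k^2&=2(u_k^a)^T\Gamma_k(\check h_k-\check y)-v_k^a\\
&=\mathrm E_kr_k^a-v_k^a-2(u_k^a)^T\Gamma_ke\\
&\le\mathrm E_kr_k^a-\tfrac12v_k^a+2\|e\|_k^2.
\end{aligned}
$$

If $\lambda_k>\lambda$, then by (10) the same difference is at most

$$
2\|e\|_k^2+2\|\check y^B-\check h_k\|_k^2\le2\|e\|_k^2+8B^2\lambda_k^2\,\frac{\operatorname{tr}D_k}{N-k}.
$$

Sum over $k$ and take expectations. By (8) and (13), the result is (6). ∎

### Proof of Proposition 2

We use two facts from Borcea, Brändén and Liggett (2009). A strongly Rayleigh design has $\operatorname{Cov}(I_j,I_l)\le0$ for $j\ne l$. It remains strongly Rayleigh after conditioning on any of the indicators, and after multiplying $p(s)$ by $\prod_{j\in s}\theta_j$, with $\theta_j>0$, and renormalizing.

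(a) Here $C_k=D_k$.

(b) The matrix $C_k$ is block diagonal by stratum, and Poisson blocks are diagonal. A fixed-size block $C$ has zero row sums and nonpositive off-diagonal entries. Hence

$$
v^TCv=\sum_{j<l}(-C_{jl})(v_j-v_l)^2\le2\sum_jC_{jj}v_j^2.
$$

(c) Work conditionally on $\mathcal F_k$, and let $G_i$ indicate the selection of primary unit $i$. The conditioning multiplies the law of $G$ by a product of factors, one for each $G_i$. So $G$ still has a design of type (b). Given $G$, the subsamples remain independent.

For a unit $j$ whose indicator is still random, row $j$ of $D_k^+C_k$ has entries

$$
\Pr(I_l=1\mid I_j=1)-\Pr(I_l=1\mid I_j=0).
$$

Let $j$ belong to primary unit $i$. The entries for $l$ in that primary unit have absolute sum at most $2m$. Those in another primary unit $i'$ have absolute sum at most

$$
m\,\big|\Pr(G_{i'}=1\mid G_i=1)-\Pr(G_{i'}=1\mid G_i=0)\big|,
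$$

and they vanish if $G_i=1$ surely. This holds because $I_j$ is independent of the other primary units given $G_i$.

The differences inside the absolute value are zero across strata and in Poisson strata. In a fixed-size stratum they are nonpositive and sum to $-1$ over $i'\ne i$. Every absolute row sum of $D_k^+C_k$ is therefore at most $3m$, and so is its largest eigenvalue $\lambda_k$.

(d) Let $L_k$ be the ratio of the probabilities, under $p$ and under $p_0$, of the indicators seen in the first $k$ inspections. For a fixed order, the histories at which $L_k$ first falls below $N^{-3}$ are disjoint. Each has $p$-probability at most $N^{-3}$ times its $p_0$-probability. Thus $\Pr_p(\min_kL_k<N^{-3})\le N^{-3}$.

Suppose $L_k\ge N^{-3}$, and put $K=\log(AN^3)\ge2$. The conditional design of the uninspected units then has density at most $e^K$ relative to the Poisson design. Let $\theta$ be the vector of Poisson probabilities for these units, and let $|\cdot|$ denote the Euclidean norm. Hoeffding's inequality gives

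$$
\Pr\{|v^T(I-\theta)|>t|v|\mid\mathcal F_k\}\le2e^{K-2t^2}.
$$

Integrating,

$$
\mathrm E_k\{v^T(I-\theta)\}^2\le K|v|^2. \tag{14}
$$

Taking $v=\pi^{(k)}-\theta$ shows that $|\pi^{(k)}-\theta|^2\le K$. So at most $4K/c^2$ uninspected units have $\pi_j^{(k)}\notin[c/2,1-c/2]$, and all the others have $(D_k)_{jj}\ge c/4$.

Split any $v$ according to these two sets. Apply Cauchy–Schwarz on the first set and (14) on the second to get $v^TC_kv\le(8K/c^2)\,v^TD_kv$. Thus $\lambda_k\le\lambda$ whenever $L_k\ge N^{-3}$, which includes $k=0$. Finally, $\lambda_k\le N$ always, so $\delta(\lambda)\le N\cdot N^2\cdot\frac14\cdot N^{-3}=\frac14$. ∎

### Proof of Theorem 3

(a) Form disjoint blocks whose inclusion probabilities sum to between $1/4$ and $1/2$. To do so, let each unit with $\pi_j\ge1/4$ be a block, and add the other units to a block one at a time until its sum reaches $1/4$. Less than $1/4$ is left over, so there are at least $2n-1/2\ge\ell$ blocks. Keep $\ell$ of them.

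For $\varepsilon\in\{-1,1\}^\ell$, set $f_j^\varepsilon=B\varepsilon_i\pi_j$ on block $i$, and zero outside the blocks. Let $y=f^\varepsilon$ with $\varepsilon$ uniform. Each block contains no sampled unit with probability at least $1/2$. Given the data, the signs of the missed blocks are independent and uniform, and each contributes at least $B^2/16$ to the conditional variance of $t_y$. The average mean squared error of any estimator is therefore at least $\ell B^2/32$.

(b) The conditional correlation matrix consists of $m\times m$ blocks of ones, so $\lambda_k\le m$. Repeat the construction in (a) with clusters in place of units. The probability of missing a block is still at least $1/2$, and each block total is $m$ times as large.

(c) Identify $U$ with the nonzero vectors of a binary vector space of size $2n$. For each nonzero linear form $\phi$, let $s_\phi=\{j:\phi(j)=1\}$, and give each of these $N$ samples probability $1/N$. Every unit lies in $n$ samples, and every pair of units lies in $n/2$. Hence $\pi_j=n/N$ and $\pi_{jl}=n(n-1)/\{N(N-1)\}$.

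The list consists of the zero vector and the indicators of the sets $U\setminus s_\phi$, each of which has total $n-1$. Let $a_\phi$ be the expected value of the estimator when the sample is $s_\phi$ and all observed values are zero. Let $\mathcal R$ be its largest mean squared error on the list.

The population $y=0$ shows that $a_\phi^2\le\mathcal R$ for some $\phi$. The indicator of $U\setminus s_\phi$ gives the same data on $s_\phi$, so $(n-1-a_\phi)^2\le N\mathcal R$. Therefore $n-1\le(1+\sqrt N)\sqrt{\mathcal R}$. ∎

### Proof of Corollary 4

There are at most $4^qS^q$ trees with $q$ end nodes, and at most $5\sqrt n$ possible values for each end node. The weights therefore sum to at most $\sum_{q\ge1}2^{-q}=1$.

Round the value of $f$ on each end node at random, without bias, to a neighbouring grid point. Call the result $\tilde f$. Each $\tilde f_j$ has variance at most $b^2/(4n)$. By A1,

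$$
\mathrm E\,V(y-\tilde f)=V(y-f)+\mathrm E\,V(\tilde f-f)\le V(y-f)+\frac{\lambda b^2}{4n}\sum_j\frac1{\pi_j}\le V(y-f)+\frac{\lambda B^2}4,
$$

since $\sum_j\pi_j^{-1}\le n/\min_j\pi_j^2$. Some rounding attains this bound. Apply Theorem 1 to it, noting that $y^B=y$. The remaining terms $\lambda B^2/4+8B^2$ are at most $4\lambda^2B^2q\log(40S\sqrt n)$. ∎

### Proof of Corollary 5

Let $\mu(\mathbf x)=\mathrm E_\xi(y\mid\mathbf x)$, and fix $a$. For large $n$ the tree $g^a$ is on the list. By A1 and A3,

$$
V(v)\le\frac{\lambda N}{cn}\sum_jv_j^2.
$$

Given the frame, the errors $y_j-\mu(\mathbf x_j)$ are independent and centered. So $\mathrm E_\xi V(y-g^a)$ equals the Godambe–Joshi term plus $\mathrm E_\xi V(\mu-g^a)$, and

$$
\mathrm E_\xi V(\mu-g^a)\le\frac{\lambda N^2}{cn}\,\mathrm E_\xi\{\mu(\mathbf x)-g^a(\mathbf x)\}^2.
$$

The second and third terms of (6) are $O(N^2/n^{3/2})$. Since $B\pi_j\ge n^{1/4}$, the last term has expectation at most

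$$
\frac{2\lambda N^2}{cn}\,\mathrm E_\xi\big\{y^2\,1(|y|>n^{1/4})\big\}=o(N^2/n).
$$

Step functions on rational boxes are dense in $L^2$ of any distribution on $\mathbb R^d$. The approximation error can therefore be made arbitrarily small by the choice of $a$. ∎

### Proof of Proposition 6

By Chernoff's bound, with probability tending to one, the sample counts in every $P_i,Q_i,R_i$ and in the set of zeros are within ten percent of their expectations. Work on this event.

Every admissible split removes a set $P_i\cup Q_i$ or $P_i\cup R_i$ from the box that contains the zeros. The removed set has between $\kappa$ and $2\kappa$ sampled units, so it becomes an end node. The part of group $i$ left behind has fewer than $\kappa$ sampled units and cannot be split off.

Removing $t$ sampled ones from a box with $T$ sampled units and mean $\bar y<1$ reduces the sum of squares by $tT(1-\bar y)^2/(T-t)$. This increases with $t$. In each group, the tree therefore removes the set with the larger sample count.

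Let $W$ be the sum, over groups, of the smaller of the sample counts in $Q_i$ and $R_i$. Let $Z$ be the number of sampled zeros. The removed boxes are estimated without error. The last box has $5gq\kappa/2$ population units, of which $gq\kappa/2$ are ones. Hence

$$
\hat t_{y,t}-t_y=\frac{5gq\kappa}2\cdot\frac W{W+Z}-\frac{gq\kappa}2=\frac{gq\kappa}2\cdot\frac{4W-Z}{W+Z}.
$$

The counts in $Q_i$ and $R_i$ are independent binomial variables with mean $\kappa/2$ and variance $\sigma^2=\kappa(1-1/g)/2\to\infty$. Let $\nu=0.7978\ldots$ be the mean absolute value of a standard normal variable. By the central limit theorem and uniform integrability, the minimum of the two counts has mean $\kappa/2-\nu\sigma\{1+o(1)\}/\sqrt2$. Its variance is $O(\sigma^2)$.

Also, $Z$ has mean $2q\kappa$ and variance $4q\sigma^2$. Since $q\to\infty$, it follows that

$$
\hat t_{y,t}-t_y=-\frac{4\nu}{5\sqrt2}\,gq\sigma\,\{1+o_p(1)\}.
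$$

The HT variance is $2gq\kappa(g-1)=4g^2q\sigma^2$. The ratio of the squared error to this variance is therefore $(2\nu^2/25)\,q\,\{1+o_p(1)\}$. Since $2\nu^2/25>1/20$, the first claim follows.

For the second claim, $y$ is itself a tree with $2q+1$ end nodes. Corollary 4, with $S=2q$ and $B=g$, gives $\operatorname{Var}_p(\hat t_{y,w})=O(g^2q\log n)$. The HT variance is at least $g^2q\kappa$. ∎

## References

An, Z., Dagdoug, M., Haziza, D. and Tillé, Y. (2026). Agnostic model-assisted estimation with machine learning for survey data. arXiv:2609.10904.

Anari, N., Liu, K. and Oveis Gharan, S. (2020). Spectral independence in high-dimensional expanders and applications to the hardcore model. *Proc. 61st IEEE FOCS*.

Borcea, J., Brändén, P. and Liggett, T. M. (2009). Negative dependence and the geometry of polynomials. *J. Amer. Math. Soc.* 22, 521–567.

Brändén, P. and Jonasson, J. (2012). Negative dependence in sampling. *Scand. J. Statist.* 39, 830–838.

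Breidt, F. J. and Opsomer, J. D. (2017). Model-assisted survey estimation with modern prediction techniques. *Statist. Sci.* 32, 190–205.

Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48, 1148–1185.

Cesa-Bianchi, N., Mansour, Y. and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. *Mach. Learn.* 66, 321–352.

Chen, Y. and Eldan, R. (2022). Localization schemes: a framework for proving mixing bounds for Markov chains. *Proc. 63rd IEEE FOCS*.

Dagdoug, M., Goga, C. and Haziza, D. (2023). Model-assisted estimation through random forests in finite population sampling. *J. Amer. Statist. Assoc.* 118, 1234–1251.

Deville, J.-C. and Tillé, Y. (1998). Unequal probability sampling without replacement through a splitting method. *Biometrika* 85, 89–101.

Fuller, W. A. (2009). Some design properties of a rejective sampling procedure. *Biometrika* 96, 933–944.

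Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations, I. *Ann. Math. Statist.* 36, 1707–1722.

Henderson, S. G. and Glynn, P. W. (2002). Approximating martingales for variance reduction in Markov process simulation. *Math. Oper. Res.* 27, 253–271.

Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. *J. Amer. Statist. Assoc.* 47, 663–685.

Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* 36, 2183–2206.

Lu, X., Shi, L., Liu, H. and Ding, P. (2025). Conditional cross-fitting for unbiased machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664.

McConville, K. S. and Toth, D. (2017). Automated selection of post-strata using a model-assisted regression tree estimator. arXiv:1712.05708.

Montanari, G. E. (1987). Post-sampling efficient QR-prediction in large-sample surveys. *Int. Statist. Rev.* 55, 191–202.

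Raj, D. (1956). Some estimators in sampling with varying probabilities without replacement. *J. Amer. Statist. Assoc.* 51, 269–284.

Sanguiao Sande, L. and Zhang, L.-C. (2021). Design-unbiased statistical learning in survey sampling. *Sankhyā A* 83, 714–744.

Särndal, C.-E., Swensson, B. and Wretman, J. (1992). *Model Assisted Survey Sampling*. Springer.

Song, D. (2025). Design-based finite-sample analysis for regression adjustment. arXiv:2511.15161.

Toth, D. and Eltinge, J. L. (2011). Building consistent regression trees from complex sample data. *J. Amer. Statist. Assoc.* 106, 1626–1636.

Wintenberger, O. (2017). Optimal learning with Bernstein online aggregation. *Mach. Learn.* 106, 119–141.
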